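# The exact distribution of the participation ratio in bipartite quantum systems of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the eigenvalues of an $N\times N$ density matrix are uniform on the simplex, the distribution of the participation ratio $R=1/\mathrm{Tr}\rho^2$ is the area of the part of a sphere that lies inside that simplex. Closed forms have been available for $N\le4$. We give a finite formula for every $N$ and every $R$, built from two families of iterated integrals of arctangents. For the qubit-qutrit system we evaluate it completely in dilogarithms. The same functions give the distribution for every measure with a polynomial eigenvalue density, including the Hilbert–Schmidt and induced measures. For all these measures we prove that the number of nested integrations in the formula is minimal, and that the distribution is piecewise elementary if and only if $N\le4$. For the uniform measure we also find all singularities, prove that the purity is unimodal, and show that the most probable $R$ is $N/2+2+o(1)$.

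## I. Introduction

Mixedness limits entanglement: a bipartite state close enough to the maximally mixed one is always separable [2]. A survey of entanglement over the set of states therefore needs to know how many states have a given degree of mixture. Two convenient measures of mixture are the largest eigenvalue $\lambda_m$ and the participation ratio

$$R=\frac1s,\qquad s=\mathrm{Tr}\rho^2 . \tag{1}$$

Batle [1] treated both geometrically, for eigenvalues uniform on the simplex. He gave the density $F_N(R)$ for two qubits ($N=4$) and the density of $\lambda_m$ for $N=4$ and $N=6$. For larger $N$ he obtained $F_N(R)$ only on $N-1\le R\le N$, together with a heuristic estimate of the position of its maximum.

Both questions also have a history in statistics. The law of $\lambda_m$ was found for all $N$ by Fisher [3], so we deal only with $R$. The purity $s$ is Greenwood's statistic [4], solved for $N=3$ by Moran [5] and for $N=4$ by Gardner [6]. Larger $N$ were tabulated by repeated numerical integration [7]. Royen [8] represented the law, for all $N$ and Dirichlet measures, by infinite orthogonal series and by oscillatory integrals of parabolic cylinder functions. Its behaviour near pure states is given in [8,9].

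Closed forms have not, to our knowledge, gone beyond $N=4$. Alsing *et al.* [10] give them for $N\le4$ and turn to numerical work at $N=5$. For induced measures Giraud [11] also reaches $N=4$, and leaves open whether higher dimensions admit a tractable form.

Here we obtain a finite formula in all dimensions (Result 1) and evaluate it in dilogarithms for $N=5,6$ (Result 2). We locate the maximum, correcting the estimate of [1] (Result 3). We then extend the formula to all polynomial measures (Result 4) and prove that its depth cannot be reduced (Result 5). The last result explains why the earlier closed forms all stop at $N=4$. No numerical computation is used.

Section II fixes the measure and derives a recursion in the dimension. Section III introduces the two families of functions and recovers the $2\times2$ case. Section IV treats $2\times3$ and larger systems. Section V deals with other measures and with optimality, and Section VI concludes.

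## II. The measure on the eigenvalues and the geometry of the simplex

We use the product measure of [2]: $\rho=U\,\mathrm{diag}(\lambda)\,U^\dagger$, with $U$ Haar distributed and $\lambda$ uniform on

$$\Delta_N=\Big\{\lambda\in\mathbb R^N:\ \lambda_i\ge0,\ \sum_i\lambda_i=1\Big\}.$$

This simplex has volume $\sqrt N/(N-1)!$ and centre $c=(1/N,\dots,1/N)$. Let $G_N(s)$ be the cumulative distribution of the purity and $f_N=G_N'$ its density, so that

$$F_N(R)=R^{-2}f_N(1/R). \tag{2}$$

The function $G_1$ is the unit step at $s=1$. Primes denote derivatives with respect to $s$, and we write

$$x_k=s-\frac1k,\qquad u_k=kx_k=\frac{k-R}{R}.$$

Since $|\lambda-c|^2=x_N$, spectra of equal purity lie on a sphere centred at $c$.

### A. Passing from $N-1$ to $N$

Cut $\Delta_N$ into $N$ cones with apex $c$, one over each facet. A uniform point is then $\lambda=c+t(\tilde\lambda-c)$. Here $\tilde\lambda$ is uniform on a facet, which is a copy of $\Delta_{N-1}$, and $t$ is independent of it with $\Pr(t\le\tau)=\tau^{N-1}$. These coordinates are also used in [10].

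If $\tilde\lambda$ has purity $\sigma$, then $s-1/N=t^2(\sigma-1/N)$. Put $\alpha=(N-1)/2$. Conditioning on $\sigma$ gives, for $s>1/N$,

$$G_N=G_{N-1}+x_N^{\alpha}J,\qquad f_N=\alpha x_N^{\alpha-1}J,\qquad J=\int_{(s,1]}\frac{dG_{N-1}(\sigma)}{(\sigma-1/N)^{\alpha}} . \tag{3}$$

Eliminating $J$,

$$2x_N\,G_N'=(N-1)\,(G_N-G_{N-1}). \tag{4}$$

This also holds trivially for $s<1/N$.

### B. Integer values of $R$

By (4) and induction, $G_N$ is analytic except at $R=1,\dots,N$. We claim that near $R=k$

$$G_N=h_0(s)+c_{N,k}\,\frac{(x_k)_+^{\beta}}{\Gamma(\beta+1)}\,h_1(s),\qquad \beta=N-\frac{k+1}2, \tag{5}$$

where $h_0,h_1$ are analytic, $h_1(1/k)=1$, the power $(x)_+^\beta$ vanishes for $x<0$, and

$$c_{N,k}=(N-1)!\binom Nk\frac{\pi^{(k-1)/2}}{\sqrt k}\Big(-\frac k2\Big)^{N-k}. \tag{6}$$

For $N=k$ this is the volume of a small ball divided by that of the simplex, with $h_0=0$ and $h_1=1$. For $N>k$, write (4) as

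$$(x_N^{-\alpha}G_N)'=-\alpha\, x_N^{-\alpha-1}G_{N-1}.$$

The function $G_N$ is continuous, and $x_N\ne0$ at $s=1/k$. One integration therefore preserves the form (5), raises $\beta$ by one, and multiplies the coefficient by

$$-\frac{\alpha}{1/k-1/N}=-\frac k2\,\frac{N(N-1)}{N-k}.$$

This proves (5) and (6).

Thus $F_N$ is singular at every integer $k\le N$, with exact exponent $N-(k+3)/2$. This accounts for the growing smoothness of the curves observed in [1]. The endpoint cases $k=1$ and $k=N$ agree with [8,9].

## III. Analytical approach. The $2\times2$ system

### A. Two families of functions

Iterating (4) costs one integration per dimension. Half of these can be avoided by working with a suitable derivative of $G_N$.

For noninteger $R$ set $g_{k,m}=G_k^{(m)}/(k-1)!$. Differentiating (4) $m$ times gives

$$(k-1-2m)\,g_{k,m}=2x_k\,g_{k,m+1}+g_{k-1,m}. \tag{7}$$

We single out $\Phi_k=g_{k,\lfloor k/2\rfloor}$, which vanishes for $R>k$, and write

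$$\Phi_{2n}=\frac{A_n}{\sqrt{u_{2n}}},\qquad \Phi_{2n+1}=\frac{B_n}{\sqrt{2n+1}} . \tag{8}$$

The cases $(k,m)=(2n+1,n)$ and $(2n+2,n+1)$ of (7) read

$$2x_{2n+1}\Phi_{2n+1}'=-\Phi_{2n},\qquad \Phi_{2n+2}+2x_{2n+2}\Phi_{2n+2}'=-\Phi_{2n+1}' . \tag{9}$$

The left side of the second equation equals $\sqrt{u_{2n+2}}\,A_{n+1}'/(n+1)$.

For $R\le2n$ introduce the angles

$$\theta_n=\arctan\sqrt{\frac{2n-R}{2n+2-R}},\qquad \varphi_n=\arctan\sqrt{\frac{(2n+1)(2n-R)}{R}} . \tag{10}$$

Their derivatives are

$$\theta_n'=\frac1{2u_{2n+1}\sqrt{u_{2n}u_{2n+2}}},\qquad \varphi_n'=\frac{\sqrt{2n+1}}{2u_{2n+1}\sqrt{u_{2n}}} . \tag{11}$$

For $R<2n$, equations (9) therefore become

$$dA_{n+1}=(n+1)(2n+1)\,A_n\,d\theta_n,\qquad dB_n=-(2n+1)\,A_n\,d\varphi_n . \tag{12}$$

For $R>2n$ they say that $A_{n+1}$ and $B_n$ are constant between consecutive integers.

The constants follow from (5) and (6).

- The case $k=N$ gives $A_{n+1}=\pi^n$ just below $R=2n+2$, and $B_n=\pi^n$ just below $R=2n+1$.
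- As $R$ decreases through $2n+1$, $\Phi_{2n+2}$ jumps by $c_{2n+2,2n+1}/(2n+1)!=-(n+1)\pi^n\sqrt{2n+1}$. There $u_{2n+2}=1/(2n+1)$, so $A_{n+1}$ jumps by $-(n+1)\pi^n$.
- At $R=k\le2n$ both $A_{n+1}$ and $B_n$ have singular exponent $(2n+1-k)/2>0$, so they are continuous.

Hence $A_1=1$ on $1<R<2$, and for $n\ge1$

$$A_{n+1}=\begin{cases}\pi^n,&2n+1<R<2n+2,\\ -n\pi^n,&2n<R<2n+1,\\ -n\pi^n+(n+1)(2n+1)\displaystyle\int_{2n}^{R}A_n\,d\theta_n,&1<R<2n,\end{cases} \tag{13}$$

$$B_n=\begin{cases}\pi^n,&2n<R<2n+1,\\ \pi^n-(2n+1)\displaystyle\int_{2n}^{R}A_n\,d\varphi_n,&1<R<2n.\end{cases} \tag{14}$$

The limits of integration are values of $R$. Above the stated ranges the functions are zero.

Note that $\sec2\theta_n=2n+1-R$. The first equation in (12) is therefore, up to normalisation, Schläfli's recursion for the volumes of regular spherical simplices [12]. Here it occurs in a different range of the parameter and with different initial data.

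### B. Two qubits

Definition (8) and the case $(k,m)=(4,1)$ of (7) give

$$f_2=\frac{A_1}{\sqrt{u_2}},\qquad f_3=\frac{2B_1}{\sqrt3},\qquad f_4=3\sqrt{u_4}\,A_2+2\sqrt3\,B_1 . \tag{15}$$

By (13) and (14), the three regions of [1] are as follows.

- Region I, $3<R<4$: $A_2=\pi$ and $B_1=0$.
- Region II, $2<R<3$: $A_2=-\pi$ and $B_1=\pi$.
- Region III, $1<R<2$: $A_2=6\theta_1-\pi$ and $B_1=\pi-3\varphi_1$.

This is the known two-qubit law [1,6,10], obtained without spherical trigonometry. The same two angles occur in Giraud's Hilbert–Schmidt formula for $N=4$ [11], for a reason given in Section V.

## IV. Analytical approach for $2\times3$ and larger systems

### A. Arbitrary dimension

No further integration is needed to pass from the $\Phi_k$ to $f_N=(N-1)!\,g_{N,1}$.

Call $d=k-1-2m$ the level of $g_{k,m}$. If $d\ge1$, equation (7) expresses $g_{k,m}$ as a sum of two terms. One lowers the level by 2, keeps $k$, and carries the factor $2x_k/d$. The other lowers both the level and $k$ by 1, and carries the factor $1/d$. At level $0$ or $-1$ we have $g_{k,m}=\Phi_k$. Starting from level $N-3$ and repeating, we reach the following.

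**Result 1.** *For every $N\ge2$ and noninteger $R\in(1,N)$,*

$$F_N(R)=\frac{(N-1)!}{R^2}\sum_{(d_0,\dots,d_r)}\Phi_{k_r}\prod_{i=0}^{r-1}\frac1{d_i}\Big(\frac2R-\frac2{k_i}\Big)^{d_i-d_{i+1}-1}, \tag{16}$$

*with $\Phi_k$ given by (8), (13) and (14). The sum runs over the sequences that start at $d_0=N-3$, decrease by steps of 1 or 2, and end at their first nonpositive term. The index $k_i$ is $N$ minus the number of unit steps among the first $i$ steps.*

Thus $f_N$ is a combination of $\Phi_2,\dots,\Phi_N$ whose coefficients are polynomials in $s$ with rational coefficients. Only the sequence without unit steps contributes to $\Phi_N$, so the coefficient of $\Phi_N$ is a nonzero multiple of a power of $x_N$. Starting at $d_0=N-1$ and omitting the factor $R^{-2}$ gives $G_N$ in the same way.

### B. The qubit-qutrit system

Equation (7) gives

$$2g_{5,1}=2x_5\Phi_5+g_{4,1},\qquad 3g_{6,1}=2x_6(2x_6\Phi_6+\Phi_5)+g_{5,1},$$

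that is,

$$f_5=\frac{24\,(5s-1)}{5\sqrt5}\,B_2+2f_4, \tag{17}$$

$$f_6=\frac{40}9(6s-1)^{3/2}A_3+\frac{8\,(45s-8)}{3\sqrt5}\,B_2+\frac{10}3f_4 . \tag{18}$$

It remains to evaluate $A_3$ and $B_2$. For $R>2$ the integrand $A_2$ is piecewise constant, and we only need the angles at $R=3$:

$$\theta_2=\frac\pi6,\qquad \varphi_2=\gamma\equiv\arctan\sqrt{5/3}.$$

For $R<2$ we also need $\int_2^R\theta_1\,d\psi$, with $\psi=\theta_2$ and with $\psi=\varphi_2$. We evaluate it with the dilogarithmic function that Schläfli and Coxeter used for spherical tetrahedra [12], and verify the result directly.

Since $u_6=2u_4-u_2$ and $1=u_4-2u_2$, we have $\cot^2\psi=a-b\tan^2\theta_1$ with constants $a,b$. Define $y=\cot\theta_1\cot\psi$, and an acute angle $\omega$ by $\cot^2\omega=a+b$. The values are:

| $\psi$ | $(a,b)$ | $\omega$ | $y^2$ |
|---|---|---|---|
| $\theta_2$ | $(2,1)$ | $\pi/6$ | $(6-R)/(2-R)$ |
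| $\varphi_2$ | $(1/5,\,2/5)$ | $\gamma$ | $R/(10-5R)$ |

In both cases $1+a=3b$. With $Z=(y-1)/(y+1)$, put

$$\Lambda(\chi)=\mathrm{Re}\big[\mathrm{Li}_2(Ze^{2i\chi})-\mathrm{Li}_2(e^{2i\chi})\big],$$

$$K_\psi=\Lambda(\psi)+\Lambda(\pi/3)-\Lambda(\omega)-\Lambda(\pi/2). \tag{19}$$

To differentiate $K_\psi$ we use

$$d\,\mathrm{Re\,Li}_2(Ze^{2i\chi})=-\ln|1-Ze^{2i\chi}|\,\frac{dZ}Z+2\arg(1-Ze^{2i\chi})\,d\chi,$$

$$1-Ze^{2i\chi}=\frac{2e^{i\chi}}{1+y}\,(\cos\chi-iy\sin\chi).$$

Let $M(\chi)=\cos^2\chi+y^2\sin^2\chi$. Eliminating $\theta_1$ gives $\cot^2\psi=ay^2/(y^2+b)$, and hence

$$M(\psi)=\frac{y^2(y^2+a+b)}{b(1+3y^2)},\quad M(\tfrac\pi3)=\frac{1+3y^2}4,\quad M(\omega)=\frac{y^2+a+b}{4b},\quad M(\tfrac\pi2)=y^2 .$$

So $M(\psi)M(\pi/3)=M(\omega)M(\pi/2)$, and the terms in $dZ$ cancel from $dK_\psi$.

Next, $y\tan\psi=\cot\theta_1$ gives $\arg(1-Ze^{2i\psi})=\psi+\theta_1-\pi/2$, while $\arg(1-e^{2i\psi})=\psi-\pi/2$. Hence $dK_\psi=2\theta_1\,d\psi$. As $R\to2$ we have $Z\to1$ and $K_\psi\to0$. Therefore $\int_2^R\theta_1\,d\psi=K_\psi/2$, which we insert in (13) and (14).

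**Result 2.** *The qubit-qutrit density is $F_6(R)=R^{-2}f_6(1/R)$, with $f_6$ given by (18), $f_4$ by (15), and $A_3,B_2$ by the table below. The same table gives $F_5$ through (17).*

| Region | $A_3$ | $B_2$ |
|---|---|---|
| I: $5<R<6$ | $\pi^2$ | $0$ |
| II: $4<R<5$ | $-2\pi^2$ | $\pi^2$ |
| III: $3<R<4$ | $-2\pi^2+15\pi\theta_2$ | $\pi^2-5\pi\varphi_2$ |
| IV: $2<R<3$ | $3\pi^2-15\pi\theta_2$ | $\pi^2-10\pi\gamma+5\pi\varphi_2$ |
| V: $1<R<2$ | $3\pi^2-15\pi\theta_2+45K_{\theta_2}$ | $\pi^2-10\pi\gamma+5\pi\varphi_2-15K_{\varphi_2}$ |

### C. The maximum of the distribution

Let $N\ge4$. Equation (4) gives $x_Nf_N'=(\alpha-1)f_N-\alpha f_{N-1}$. Insert (3) and integrate by parts, using $f_{N-1}(1)=0$. This yields

$$f_N'(s)=\alpha\,x_N^{\alpha-2}\,\Psi(s),\qquad \Psi(s)=\int_{(s,1]}\Big(\sigma-\frac1N\Big)^{1-\alpha}df_{N-1}(\sigma). \tag{20}$$

On $1/N<s<1/(N-1)$ the density $f_N$ is a positive multiple of $x_N^{\alpha-1}$, so $\Psi$ is a positive constant there.

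The function $f_3$ is constant on $(1/3,1/2)$ and strictly decreasing on $(1/2,1)$. For $N=4$ we therefore have $\Psi<0$ on $(1/3,1)$, and $f_4$ has a single peak at $s_4^*=1/3$.

Now let $N\ge5$, so that $f_{N-1}$ is continuous by (5). Suppose that on its support it increases strictly up to $s^*_{N-1}$ and then decreases strictly. Then $\Psi$ is continuous, strictly decreasing on $[1/(N-1),s^*_{N-1}]$, and negative on $[s^*_{N-1},1)$. It thus has exactly one zero $s_N^*$ in $(1/N,1)$, and $s_N^*<s_{N-1}^*$. This step is an instance of multiplicative strong unimodality [13].

To locate the maximum for large $N$ we use an Edgeworth expansion, as was done for the cumulative distribution in [14]. Let $E_1,\dots,E_N$ be independent unit exponentials, with $T=\sum E_i$ and $Q=\sum E_i^2$. The vector $(E_i/T)$ is uniform on $\Delta_N$ and independent of $T$. The pair $(T,Q)$ therefore has density

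$$\frac{T^{N-3}e^{-T}}{(N-1)!}\,f_N(Q/T^2), \tag{21}$$

which is bounded for $N=3$ and continuous for $N\ge4$.

The variables $X=E-1$ and $Y=(E^2-4E+2)/2$ have zero mean and identity covariance, with $\langle X^2Y\rangle=2$ and $\langle Y^3\rangle=10$. On the line $T=N$ their sums, divided by $\sqrt N$, equal $(0,z)$, where

$$s=\frac2N\Big(1+\frac z{\sqrt N}\Big).$$

We apply Theorem 19.2 of [15]. It concerns independent, identically distributed, standardised vectors with finite fourth moments, some convolution of which has a bounded density. It states that the density of the normalised sum at $\mathbf z$ equals its Edgeworth expansion through order $1/N$, with error $o(1/N)/(1+|\mathbf z|^4)$ uniformly in $\mathbf z$.

At $(0,z)$ the polynomial in the term of order $N^{-1/2}$ is

$$\tfrac16\big[10(z^3-3z)-6z\big]=\tfrac53z^3-6z .$$

By (21), and since $F_N=s^2f_N$, the function $F_N$ is proportional to

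$$e^{-z^2/2}\Big[1+\frac{\frac53z^3-4z}{\sqrt N}+\frac{P(z)}N\Big]+o(1/N), \tag{22}$$

uniformly in $z$, where $P$ is a polynomial independent of $N$.

Any maximiser $z_N$ must then tend to zero. For $z\to0$, expression (22) equals

$$1+\frac{8+P(0)}N-\frac12\Big(z+\frac4{\sqrt N}\Big)^2+o(z^2)+o(1/N).$$

Comparing the values at $z_N$ and at $-4/\sqrt N$ gives $z_N=-4/\sqrt N+o(N^{-1/2})$.

**Result 3.** *For every $N\ge4$ the purity density increases strictly up to a single maximum and then decreases strictly. The position of this maximum decreases strictly with $N$. As $N\to\infty$, every global maximum of $F_N(R)$ lies at*

$$R=\frac N2+2+o(1). \tag{23}$$

The ratio $N/R$ at the maximum therefore tends to 2, as the asymptotic normality of Greenwood's statistic [5] suggests. The volume-matching estimate $1+e/2\pi\simeq1.43$ of [1] does not give the position of the maximum.

## V. Other measures for mixed states. Analytic implications

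### A. Polynomial measures

The uniform measure on $\Delta_N$ is one choice among many. Call a probability measure *polynomial* if its density relative to the uniform one is a symmetric polynomial $w(\lambda)$. The Dirichlet measures $w\propto\prod\lambda_i^{\eta-1}$ considered in [1] are polynomial for integer $\eta\ge1$. So are the measures induced by tracing out an environment of dimension $N'\ge N$ [16],

$$w\propto\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^{N'-N}.$$

The case $N'=N$ is the Hilbert–Schmidt measure.

We work in the $(N-1)$-dimensional space of vectors $\mathbf r=\lambda-c$, where $r^2=x_N$. There is a unique finite expansion

$$w=\sum_{j,\ell}r^{2j}h_{j\ell}(\mathbf r)$$

with $h_{j\ell}$ harmonic and homogeneous of degree $\ell$. By uniqueness each $h_{j\ell}$ is symmetric, so those with $\ell=1$ vanish. Define

$$p_N(s)=\sum_jh_{j0}\,x_N^j,\qquad \mathbf V=-\sum_j\sum_{\ell\ge2}\frac{r^{2j}\big(r^2\nabla h_{j\ell}-\ell\,h_{j\ell}\,\mathbf r\big)}{\ell(\ell+N-3)} . \tag{24}$$

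Euler's identity gives $\mathbf r\cdot\mathbf V=0$, so $\mathbf V$ is tangent to the spheres of constant purity. For harmonic $h$ of degree $\ell$ it also gives

$$\nabla\cdot(r^2\nabla h-\ell h\,\mathbf r)=-\ell(\ell+N-3)\,h.$$

Consequently $\xi(s)(w-p_N)=\nabla\cdot(\xi(s)\mathbf V)$ for every smooth function $\xi$.

We now apply the divergence theorem, to which the $N$ facets contribute equally. On the facet $\lambda_N=0$ the outward normal component of $\mathbf V$ is $-\sqrt{N/(N-1)}\,V_N$, where $V_N$ is its last coordinate in $\mathbb R^N$. The area of this facet divided by the volume of $\Delta_N$ is $(N-1)\sqrt{(N-1)/N}$. Writing $\langle\cdot\rangle_N$ for the uniform average over $\Delta_N$, we get

$$\langle\xi\,w\rangle_N=\langle\xi\,p_N\rangle_N+\langle\xi\,\tilde w\rangle_{N-1},\qquad \tilde w=-N(N-1)\,V_N\big|_{\lambda_N=0}. \tag{25}$$

The new weight $\tilde w$ is a symmetric polynomial in $N-1$ variables. Positivity and normalisation were not used, so the step can be repeated. It ends in dimension 2, where no harmonics with $\ell\ge2$ exist.

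Finally, $p_N$ is the average of $w$ over the whole sphere. If $p_N$ were identically zero, a nonnegative $w$ would vanish on the inscribed ball, and hence everywhere.

**Result 4.** *For every polynomial measure the purity has the density*

$$f_N^{w}(s)=\sum_{k=2}^Np_k(s)\,f_k(s), \tag{26}$$

*where the $f_k$ are the uniform densities of Result 1. The $p_k$ are polynomials produced by the finite algebraic procedure (24)–(25), and $p_N\not\equiv0$.*

As a check, take the Hilbert–Schmidt measure with $N=3$. Then $w=840D$ with $D=\prod_{i<j}(\lambda_i-\lambda_j)^2$, and $D-r^6/4$ is harmonic. The procedure gives

$$f_3^w=210\,\big(s-\tfrac13\big)^3f_3+\tfrac{70}3(2s-1)(1-s)(5-9s)\,f_2,$$

which is Giraud's formula [11].

### B. Why elementary formulas end at two qubits

Fix a polynomial measure and a region $k-1<R<k$, with $2\le k\le N$. We work with germs at a generic point of the region, and write $\mathbb K$ for the field of algebraic functions of $s$ over $\mathbb C$.

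The *depth* of a function is the least $L$ such that it is a $\mathbb K$-linear combination of iterated integrals of algebraic functions with at most $L$ nested integrations. A function is *elementary* if it is built from $s$ by finitely many algebraic operations, exponentials and logarithms. This includes the inverse trigonometric functions.

Put $\nu=\lceil k/2\rceil$ and $L=\lceil N/2\rceil-\nu$. By (13), $A_\nu$ is a nonzero constant in the region, and the $\Phi_j$ with $j<2\nu$ are constants. By Results 1 and 4,

$$f_N^w=\sum_{j\le N}q_j\Phi_j,\qquad q_j\in\mathbb K,\quad q_N\ne0 . \tag{27}$$

If $L=0$ this function is algebraic. We assume from now on that $L\ge1$.

*Independence of the angles.* Suppose that $\sum_{n\ge\nu}(a_n\theta_n+b_n\varphi_n)\in\mathbb K$ for finitely many constants $a_n,b_n$. The differential of an algebraic function has no residues. By (11), only $d\theta_n$ and $d\varphi_n$ have poles above $s=1/(2n+1)$. There $\sqrt{u_{2n+2}}=\pm1/\sqrt{2n+1}$, and the residue is a nonzero multiple of $b_n\pm a_n$. Both signs occur under analytic continuation, so $a_n=b_n=0$. The angles are therefore linearly independent over $\mathbb C$ modulo $\mathbb K$.

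*Depth.* We use the following form of Chen's independence theorem, given as Theorem 1 of Deneufchâtel *et al.* [17]. Take a family of elements of a differential field with constants $\mathbb C$, such that no nontrivial constant combination of them is a derivative in that field. Then their iterated integrals, indexed by words in the family, are linearly independent over the field.

Complete the $\theta_n'$ and $\varphi_n'$ to a basis of $\mathbb K$ modulo derivatives. Integration by parts writes every function of depth below $L$ as a $\mathbb K$-combination of words of length below $L$ in this basis.

By (12), for $n\ge\nu$, the functions $A_{n+1}$ and $B_n$ are constant combinations of words. Their longest words have nonzero coefficients and are, with the innermost integration written first,

$$d\theta_\nu\cdots d\theta_{n-1}\,d\theta_n\qquad\text{and}\qquad d\theta_\nu\cdots d\theta_{n-1}\,d\varphi_n .$$

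Every nonempty word in $A_{n+1}$ ends in $d\theta_n$, and every nonempty word in $B_n$ ends in $d\varphi_n$. The longest word of $\Phi_N$ therefore occurs in no other term of (27). It has length $L$, and no word in (27) is longer. By the independence theorem, $f_N^w$ has depth exactly $L$.

*Reduction to one integral.* If $L=1$, only algebraic functions and arctangents appear. Let $L\ge2$, that is $N\ge2\nu+3$, and suppose that $f_N^w$ is elementary.

Let $W_j$ be the $\mathbb K$-span of the $\Phi_i$ with $i\le j$. It is closed under differentiation. Say that a combination of the $\Phi_i$ has *type* $j$ if $\Phi_j$ is its last term with a nonzero coefficient.

Take an elementary function of type $2n+1$ or $2n+2$, with $n\ge\nu+1$. After division by an algebraic function it equals, modulo $W_{2n-1}$,

$$B_n+bA_n\qquad\text{or}\qquad A_{n+1}+aB_n+bA_n,\qquad a,b\in\mathbb K .$$

In the second case, if $a$ is not constant, differentiation gives an elementary function of type $2n+1$ and returns us to the first case. By (12), we always obtain an elementary function of the form

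$$\int A_n\,d\psi+bA_n\pmod{W_{2n-1}}, \tag{28}$$

where $\psi$ is a nonzero constant combination of $\theta_n$ and $\varphi_n$.

The derivative of (28) is $(\psi'+b')A_n$ modulo $W_{2n-1}$. Since $\psi\notin\mathbb K$, it has type $2n$, and we can repeat the argument with $n-1$. Starting from (27), we thus arrive at (28) with $n=\nu+1$.

Now $A_{\nu+1}$ is a nonconstant affine function of $\theta\equiv\theta_\nu$, and $W_{2\nu+2}$ consists of elementary functions. Hence $\int\theta\,d\psi$ is elementary for some nonzero constant combination $\psi$ of $\theta_{\nu+1}$ and $\varphi_{\nu+1}$.

*That integral is not elementary.* Liouville's theorem [18] concerns a differential field with constants $\mathbb C$. It states that an element with an elementary primitive has the form $v'+\sum c_iv_i'/v_i$, with $v,v_i$ in the field and $c_i\in\mathbb C$. We apply it to $\theta\psi'\in\mathbb K(\theta)$.

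Because $\mathbb K$ is algebraically closed, $\theta$ is transcendental over it. After factorisation, the $v_i$ may be taken to be elements of $\mathbb K$ or distinct factors $\theta-e$ with $e\in\mathbb K$. Note that $(\theta-e)'\ne0$.

A pole of $v$ at $\theta=e$ would give a pole of order at least two in $v'$, which nothing could cancel. So $v=\sum_{j=0}^{m}e_j\theta^j$ with $e_j\in\mathbb K$. The factors $\theta-e$ would then give uncancelled simple poles, so they are absent.

Comparing the positive powers of $\theta$,

$$e_1'+2e_2\theta'=\psi',\qquad e_j'+(j+1)e_{j+1}\theta'=0\quad(j\ge2).$$

If $v$ had degree $m\ge3$, then $e_m$ would be a nonzero constant and $e_{m-1}+me_m\theta$ would be constant, contradicting $\theta\notin\mathbb K$. So $e_3=0$, $e_2$ is constant, and $\psi-2e_2\theta\in\mathbb K$. This contradicts the independence of the angles.

**Result 5.** *For every polynomial measure, including the uniform one, the density of $R$ on $k-1<R<k$ has depth exactly*

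$$\lceil N/2\rceil-\lceil k/2\rceil .$$

*It is elementary there if and only if this number is at most 1. In particular, it is elementary in all regions if and only if $N\le4$.*

## VI. Conclusions

The distribution of states according to their participation ratio is governed, in every dimension and for every polynomial measure, by the two families (13) and (14). It involves at most $\lfloor(N-1)/2\rfloor$ nested integrations of algebraic functions, and on $1<R<2$ all of them are necessary. Two qubits form the largest system with an elementary answer. The qubit-qutrit system is elementary for $R>2$ and is given by dilogarithms for $R<2$.

Some questions remain open. For $N\ge7$ we have left $A_n$ and $B_n$ as iterated integrals, without reducing them to classical polylogarithms. The Bures measure and the Dirichlet measures with noninteger parameter are not polynomial and are not covered. Unimodality has been proved for the density of the purity, while for the density of $R$ we have only located the global maximum asymptotically.
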